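# A Short Proof of FDR Control for IPAD via Population Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The IPAD procedure of Fan, Lv, Sharifvaghefi and Uematsu builds knockoffs from a latent factor model that is estimated without sample splitting. Their main theorem bounds its false discovery rate (FDR) by $q+O(\rho_{np}+n^{-\nu}+p^{-\nu})$, where $q$ is the target level and $\rho_{np}$ measures algorithmic stability. We give a short proof that compares IPAD with the population Lasso, which by symmetry leads to no false discovery. The argument needs no oracle knockoffs, no finite-sample FDR theorem and no expansion of estimated factors. It dispenses with the eigenseparation condition and shows that the term $q$ can be deleted from the bound. The power theorem for IPAD follows from the same estimates.

*Running title*: FDR control for IPAD

## 1 Introduction

Controlling the fraction of wrongly selected variables is a basic requirement for reproducible high-dimensional regression. The knockoff filter of [3] achieves it by letting each variable compete with a synthetic copy. The model-X framework of [6] extends the idea to any dimensionality when the covariate distribution is known. A natural question is what survives when this distribution is estimated.

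Several answers are available. For example, [4] bounded the FDR inflation through an empirical Kullback–Leibler divergence. Later, [8] coupled approximate knockoffs with exact ones, and [9] showed that matching two moments can suffice. The last two works impose conditions on the distribution of the knockoff statistics and conclude that $\limsup\mathrm{FDR}\le q$.

For covariates with a factor structure, Fan, Lv, Sharifvaghefi and Uematsu [10] introduced intertwined probabilistic factors decoupling (IPAD) and proved FDR control with a rate under a stability condition. Theirs is the only proof of this theorem known to us. It couples the empirical knockoffs with oracle knockoffs and applies the FDR theorem of [6] to the latter. The comparison takes nine lemmas, which include bounds that are uniform over parameters and submodels and an entrywise analysis of the estimated factors based on [1].

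Our simplifications are threefold. First, we replace the oracle knockoffs by a deterministic benchmark, the Lasso computed from population moments. Second, we observe that the sample Lasso solution also solves a problem with the *population* Gram matrix, so only one vector has to be compared with the benchmark. Third, we handle principal components through one projection inequality, and the knockoff noise by conditioning on the data. The outside inputs are textbook inequalities.

The ingredients have precedents. Swap invariance of the Gram matrix is the founding idea of [3]. The noiseless Lasso is studied in [12], and [11] uses the Karush–Kuhn–Tucker (KKT) conditions to carry a Lasso solution from one problem to another. Our Lasso error bound is the standard argument of [5, 13], a version of which serves the power analysis in [10]. Singular value arguments were used to simplify factor model theory in [2, 7], and [8] measures knockoff errors column by column, as we do.

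Section 2 describes the model and the procedure. Section 3 states the results, and Section 4 discusses the strength of the stability condition. All proofs are in the Appendix.

## 2 Intertwined probabilistic factors decoupling

### 2.1 Model setting

Following [10], let
$$
y=X\beta+\varepsilon,\qquad X=C+E,\qquad C=F\Lambda'.
$$
Here $X$ is $n\times p$, the factor matrix $F$ is $n\times r$, and the loading matrix $\Lambda$ is deterministic. The entries $e_{ij}$ of $E$ are i.i.d. from a fixed distribution $G(\cdot;\eta^0)$ with $\eta^0\in\mathbb R^m$. As in the theory of [10], $r$ is fixed and known and there is no endogeneity. Of the latter we use only that the rows of $[F,E,\varepsilon]$ are independent and that its three blocks are mutually uncorrelated.

Let $\mathcal S^0=\operatorname{supp}(\beta)$ and $s=|\mathcal S^0|$. For a selected set $\widehat{\mathcal S}$, put
$$
\mathrm{FDP}=\frac{|\widehat{\mathcal S}\setminus\mathcal S^0|}{|\widehat{\mathcal S}|\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}],\qquad \mathrm{Power}=\frac{\mathbb E|\widehat{\mathcal S}\cap\mathcal S^0|}{s}.
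$$

### 2.2 IPAD

Fix $q\in(0,1)$ and $C_0>0$, and let $\lambda=C_0n^{-1/2}\log p$.

**Procedure 1 (IPAD [10]).**

1) Let $P$ be the projection onto the $r$ leading left singular vectors of $X$, and set $\widehat C=PX$. Obtain $\hat\eta$ by applying the map $h$ of Condition 4 below to the first $m$ empirical moments of the entries of $X-\widehat C$.

2) Given $(F,E,\varepsilon)$, draw $\widetilde E$ with i.i.d. entries from $G(\cdot;\hat\eta)$. Form the augmented design $Z=[X,\widehat C+\widetilde E]$.

3) Compute
$$
\hat b\in\arg\min_{b\in\mathbb R^{2p}}\big\{(2n)^{-1}\|y-Zb\|_2^2+\lambda\|b\|_1\big\}\tag{1}
$$
and $W_j=|\hat b_j|-|\hat b_{j+p}|$. Select $\widehat{\mathcal S}=\{j:W_j\ge T\}$, where $T$ is the smallest $t$ among the nonzero $|W_j|$ such that
$$
\frac{\iota+|\{j:W_j\le-t\}|}{|\{j:W_j\ge t\}|\vee1}\le q,\tag{2}
$$
and $T=\infty$ if there is none. Both $\iota=0$ (knockoff) and $\iota=1$ (knockoff+) are allowed.

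The scaling in (1) is the one used in the proof of Lemma 5 of [10], although the defining display there omits the factor $(2n)^{-1}$. Appendix C shows that Theorem 1 holds under that reading too.

## 3 Asymptotic properties of IPAD

### 3.1 Technical conditions

We write $\|\cdot\|_2$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. A variable $\xi$ is *sub-Gaussian* if $\mathbb P(|\xi|>x)\le2e^{-x^2/L^2}$ for all $x>0$, with $L$ free of $n$ and $p$. Limits are taken as $n\wedge p\to\infty$. Fix $M>1$ and $\nu>0$, and put
$$
c_{np}=\sqrt{\frac{\log n}{p}}+\sqrt{\frac{\log p}{n}},\qquad \tilde c_{np}=\frac{\log n}{\sqrt p}+\frac{\log p}{\sqrt n},\qquad \pi_{np}=n^{-\nu}+p^{-\nu}.
$$
The conditions and their numbering are those of [10].

**Condition 1 (Regression errors).** The $\varepsilon_i$ are i.i.d., centered and sub-Gaussian.

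**Condition 2 (Latent factors).** The rows of $F$ are i.i.d. and centered, with covariance $\Sigma_f$. Moreover, $\|F\|_{\max}\le M$ a.s. and $\|\Sigma_f\|_2+\|\Sigma_f^{-1}\|_2\le M$.

**Condition 3 (Factor loadings).** We have $\|\Lambda\|_{\max}\le M$ and $\|\Lambda'\Lambda/p\|_2+\|(\Lambda'\Lambda/p)^{-1}\|_2\le M$.

**Condition 4 (Factor errors).** The distribution $G(\cdot;\eta^0)$ is continuous, centered and sub-Gaussian. With $\tau^0$ the vector of its first $m$ moments,
$$
\|h(\tau)-\eta^0\|_{\max}\le M\|\tau-\tau^0\|_{\max}\quad\text{whenever }\|\tau-\tau^0\|_{\max}\le Mc_{np}.
$$
There are variables $e_\eta\sim G(\cdot;\eta)$ and a sub-Gaussian $\zeta$ on a common probability space such that
$$
|e_\eta-e_{\eta^0}|\le(Mc_{np})^{1/2}|\zeta|\quad\text{whenever }\|\eta-\eta^0\|_{\max}\le Mc_{np}.\tag{3}
$$

Condition 5 of [10], on eigenseparation, is not needed. Continuity of $G(\cdot;\eta^0)$ gives $\sigma^2:=\mathbb Ee_{11}^2>0$. We keep the standing assumption of [10] that, for a positive integer $k$ which may diverge,
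$$
|\operatorname{supp}(\hat b)|\le k/2.\tag{4}
$$

### 3.2 FDR control

Problem (1) depends on the data through $U=Z'Z/n$ and $v=Z'y/n$. Their population counterparts, that is, their expectations under exact knockoffs, are
$$
U^0=\begin{pmatrix}B&B\\B&B\end{pmatrix}+\sigma^2I_{2p},\qquad v^0=U^0b^0,
$$
where $B=\Lambda\Sigma_f\Lambda'$ and $b^0=(\beta',0')'$. Note that $U^0\succeq\sigma^2I_{2p}$.

For $\mathcal A\subset\{1,\dots,p\}$, a subscript $\mathcal A$ on these objects retains the coordinates $j$ and $j+p$ with $j\in\mathcal A$. Given $(Q,w)$ on those coordinates, let $S_{\mathcal A}(Q,w)\subset\mathcal A$ be the set that Step 3 selects from the minimizer of
$$
\tfrac12b'Qb-w'b+\lambda\|b\|_1.\tag{5}
$$
We evaluate $S_{\mathcal A}$ only at $Q=U^0_{\mathcal A}$, where the minimizer is unique. Two deterministic facts drive the proof.

**Lemma 1.** *For every $\mathcal A$, we have $S_{\mathcal A}(U^0_{\mathcal A},v^0_{\mathcal A})\subset\mathcal S^0$.*

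**Lemma 2.** *Let $v^*=v+(U^0-U)\hat b$ and $\mathcal A=\{j\le p:(\hat b_j,\hat b_{j+p})\ne(0,0)\}$. Then $\widehat{\mathcal S}=S_{\mathcal A}(U^0_{\mathcal A},v^*_{\mathcal A})$.*

For a constant $C_1>0$, let $\mathbb I_{\mathcal A}$ consist of the pairs $(Q,w)$, with $Q$ symmetric, that differ entrywise from $(U^0_{\mathcal A},v^0_{\mathcal A})$ by at most
$$
a_{np}=C_1(k^{1/2}+s^{3/2})\tilde c_{np}.
$$

**Condition 6 (Algorithmic stability).** For some $\rho_{np}\to0$,
$$
\sup_{|\mathcal A|\le k}\ \sup_{t_1,t_2\in\mathbb I_{\mathcal A}}\frac{|S_{\mathcal A}(t_1)\,\triangle\,S_{\mathcal A}(t_2)|}{(|S_{\mathcal A}(t_1)|\wedge|S_{\mathcal A}(t_2)|)\vee1}=O(\rho_{np}).
$$

We have inserted "$\vee1$" to cover empty selections, which can only weaken the condition.

**Theorem 1 (Robust FDR control).** *Suppose that Conditions 1–4 and 6 and the bound (4) hold, and that $(k^{1/2}+s^{3/2})\tilde c_{np}\to0$. Then, for every $\nu>0$ and either threshold, Procedure 1 satisfies*
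$$
\mathrm{FDR}=O(\rho_{np}+n^{-\nu}+p^{-\nu}).
$$
*In particular, $\mathrm{FDR}\le q+O(\rho_{np}+n^{-\nu}+p^{-\nu})$.*

This contains Theorem 1 of [10]. The constants $C_0$ and $C_1$ are arbitrary, and no bound on the entries of $\beta$ is required.

Lemma 2 also removes a difficulty in the original argument. In the proof of Lemma 8 of [10], inequality (3) yields a coupling error of order $c_{np}^{1/2}\log^{1/2}(np)$, but the smaller order $c_{np}\log^{1/2}(np)$ is carried forward. We use (3) as stated, and we never need $U$ to lie within $a_{np}$ of $U^0$.

### 3.3 Power analysis

Our estimates also give Theorem 2 of [10]. This subsection is not used for Theorem 1.

**Condition 7 (Signal strength I).** There are $\gamma\in(0,1]$ and $b_{np}\to\infty$ such that $\sum_{j\in\mathcal N}|\beta_j|>b_{np}sn^{-1/2}\log p$ for all $\mathcal N\subset\mathcal S^0$ with $|\mathcal N|>(1-\gamma)s$.

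**Condition 8 (Signal strength II).** For a constant $C_2\in(2/(qs),1)$, at least $C_2s$ coefficients satisfy $|\beta_j|\gg(s/n)^{1/2}\log p$.

**Theorem 2 (Power guarantee).** *Suppose that Conditions 1–4, 7 and 8 hold and that $sc_{np}\to0$. Then Procedure 1 and the Lasso on $(X,y)$ both have power at least $\gamma-o(1)$.*

## 4 Discussions

The absence of $q$ from Theorem 1 shows that Condition 6 is strong. It is in fact very restrictive. By Appendix C, it fails whenever $a_{np}>\lambda$, unless $k$ is too small for any selection to occur. Apart from that trivial case, it therefore forces $k$ and $s$ to be bounded.

Our proof for (1) does not exploit this restriction. It uses only $(s\vee1)c_{np}\to0$ and stability at $Q=U^0_{\mathcal A}$ for $\|w-v^0_{\mathcal A}\|_{\max}\le\kappa\lambda$, with any fixed $\kappa>0$. Theorem 1 remains true under these weaker assumptions, which do allow $k$ and $s$ to diverge. For example, take $\kappa<1$ and let the true signals have zero loadings and $|\beta_j|\ge2\lambda/\sigma^2$. The minimizer of (5) then has support $\mathcal A\cap\mathcal S^0$ for all such $w$, so the selection is constant.

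# Appendix

Section A proves the main results, Section B supplies the two estimates they use, and Section C examines Condition 6. We write $\lesssim$ for inequality up to a constant and take $n\wedge p$ large. Put
$$
u=\sqrt{n^{-1}\log p},\qquad g=Z'\varepsilon/n,\qquad\delta=\hat b-b^0.
$$
Thus $u\le c_{np}$, $u=o(\lambda)$ and $v=Ub^0+g$. For $Q\succeq0$, a vector $b$ minimizes (5) exactly when it satisfies the KKT conditions
$$
w-Qb=\lambda z,\qquad\|z\|_{\max}\le1,\qquad z_j=\operatorname{sgn}(b_j)\ \text{ if }b_j\ne0.
$$

## A Proofs of main results

### A.1 Proof of Lemma 1

Let $j\in\mathcal A\setminus\mathcal S^0$. Exchanging coordinates $j$ and $j+p$ preserves $U^0$ and $b^0$, hence also $v^0$. It therefore preserves the strictly convex function (5) at $(U^0_{\mathcal A},v^0_{\mathcal A})$, and so it fixes the minimizer. Thus $W_j=0$, and $j$ is not selected. ∎

### A.2 Proof of Lemma 2

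We have $v^*-U^0\hat b=v-U\hat b$, so $\hat b$ satisfies the KKT conditions for $(U^0,v^*)$. Since $\hat b$ vanishes on the discarded coordinates, $\hat b_{\mathcal A}$ satisfies them for $(U^0_{\mathcal A},v^*_{\mathcal A})$ and is the unique minimizer there. The statistics $W_j$ with $j\notin\mathcal A$ are zero and play no role in (2). ∎

### A.3 Proof of Theorem 1

The growth assumption implies $(s\vee1)c_{np}\to0$. By Lemma 4 in Section B.2, with probability $1-O(\pi_{np})$,
$$
\|v^*-v^0\|_{\max}\le(C_1/C_0)\lambda\le a_{np}.
$$
Take $\mathcal A$ as in Lemma 2, so that $|\mathcal A|\le k$ by (4). On this event, both $t^*=(U^0_{\mathcal A},v^*_{\mathcal A})$ and $t^0=(U^0_{\mathcal A},v^0_{\mathcal A})$ belong to $\mathbb I_{\mathcal A}$. By Lemmas 1 and 2, every false discovery lies in $S_{\mathcal A}(t^*)\setminus S_{\mathcal A}(t^0)$. Condition 6 now gives
$$
\mathrm{FDP}\le\frac{|S_{\mathcal A}(t^*)\,\triangle\,S_{\mathcal A}(t^0)|}{|S_{\mathcal A}(t^*)|\vee1}=O(\rho_{np}).
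$$
Off the event, $\mathrm{FDP}\le1$. Taking expectations proves the theorem. ∎

### A.4 Proof of Theorem 2

Work on the event of Lemma 4, and note that $\big|W_j-|\beta_j|\big|\le|\delta_j|+|\delta_{j+p}|$. Set $t=32\lambda/(\sigma^2qC_2)$. At most $\|\delta\|_1/t\le qC_2s/2$ indices have $W_j\le-t$. At least $C_2s$ have $W_j\ge t$, by Condition 8 and $\|\delta\|_2\lesssim\sqrt s\lambda$. Since $1<qC_2s/2$, inequality (2) holds at $t$, and hence at the smallest $|W_j|\ge t$. Thus $\widehat{\mathcal S}\supset\{j:W_j\ge t\}$, and
$$
\sum_{j\in\mathcal S^0\setminus\widehat{\mathcal S}}|\beta_j|\le st+\|\delta\|_1\lesssim s\lambda.
$$
Condition 7 forces $|\mathcal S^0\setminus\widehat{\mathcal S}|\le(1-\gamma)s$.

For the Lasso on $(X,y)$, the proof of Lemma 4 applies to the upper left block of $U$. The missed coefficients again have $\ell_1$-norm $O(s\lambda)$, and the same conclusion follows. ∎

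## B Some key lemmas and their proofs

We use four standard inequalities. The constant $c>0$ and the implied constants depend only on the sub-Gaussian constants and, in (I4), on $\ell$ and $L$.

- **(I1) Bernstein** [14, Lemma 2.7.7 and Corollary 2.8.3]. Let $\xi_1,\dots,\xi_N$ be independent, each a product of two sub-Gaussian variables. Then $\mathbb P(|N^{-1}\sum_i(\xi_i-\mathbb E\xi_i)|>x)\le2e^{-cNx^2}$ for $0<x\le1$.
- **(I2) Hoeffding** [14, Theorem 2.6.3]. For independent sub-Gaussian $\xi_i$ and a fixed vector $w$, $\mathbb P(|\sum_iw_i(\xi_i-\mathbb E\xi_i)|>x)\le2e^{-cx^2/\|w\|_2^2}$.
- **(I3) Spectral norm** [14, Theorem 4.4.5]. An $n\times p$ matrix with independent centered sub-Gaussian entries has spectral norm $O(\sqrt n+\sqrt p)$ with probability at least $1-2e^{-n}$.
- **(I4) Marcinkiewicz–Zygmund.** For i.i.d. sub-Gaussian $\xi_1,\dots,\xi_N$ and fixed positive integers $\ell,L$, $\mathbb E|N^{-1}\sum_i(\xi_i^\ell-\mathbb E\xi_i^\ell)|^{2L}\lesssim N^{-L}$.

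### B.1 Lemma 3 and its proof

**Lemma 3.** *Suppose that Conditions 1–4 hold and $c_{np}\to0$. Then, with probability $1-O(\pi_{np})$,*
$$
U=U^0+D+R,\qquad\|D\|_2\lesssim c_{np}^{1/2},\qquad\|R\|_{\max}\lesssim c_{np},\qquad\|g\|_{\max}\lesssim u.
$$

*Proof.* A subscript $j$ on a matrix denotes its $j$th column, and $d_i(\cdot)$ denotes the $i$th largest singular value.

**Part 1 (Data).** Let $H=[\mathbf 1,F,E,\varepsilon]$. With probability $1-O(\pi_{np})$,
$$
\big\|H'H/n-\operatorname{diag}(1,\Sigma_f,\sigma^2I_p,\mathbb E\varepsilon_1^2)\big\|_{\max}\lesssim u,\tag{B.1}
$$
$$
\max_i\sum_je_{ij}^2\lesssim p,\qquad\|E\|_2\lesssim\sqrt n+\sqrt p,\tag{B.2}
$$
$$
\Big|(np)^{-1}\sum_{i,j}e_{ij}^\ell-\mathbb Ee_{11}^\ell\Big|\le n^{-1/2}\qquad(1\le\ell\le2m).\tag{B.3}
$$
Indeed, (B.1) is (I1) with $x$ a large multiple of $u$ and a union bound over $O(p^2)$ entries. The row bound in (B.2) is (I1) with $N=p$ and $x=1$, together with $\log n=o(p)$, and the spectral bound is (I3). By (I4) with $L\ge\nu$ and Markov's inequality, (B.3) fails with probability $O(p^{-\nu})$.

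We work on this event from now on. All columns of $H$, $C$ and $X$ have norm $O(\sqrt n)$, and all rows of $X$ have norm $O(\sqrt p)$.

**Part 2 (Principal components).** By Weyl's inequality, Conditions 2–3 and (B.1)–(B.2),
$$
d_r(X)\ge d_r(F)d_r(\Lambda)-\|E\|_2\gtrsim\sqrt{np}.
$$
The singular value decomposition of $X$ therefore gives, for every $w\in\mathbb R^n$,
$$
\|Pw\|_2\le\frac{\|X'w\|_2}{d_r(X)}\lesssim\frac{\|X'w\|_2}{\sqrt{np}}.\tag{B.4}
$$
By (B.1), all entries of $X'\varepsilon$ and $X'E_j$ are $O(nu)$, except for $X_j'E_j=O(n)$. Hence
$$
\|P\varepsilon\|_2\lesssim\sqrt n\,u,\qquad\|PE_j\|_2\lesssim\sqrt n\,(u+p^{-1/2}).\tag{B.5}
$$
Applying (B.4) to coordinate vectors shows that the rows of $P$ have norm $O(n^{-1/2})$. Thus $\widehat C=PX$ has bounded entries.

Put $\Delta=\widehat C-C=PE-(I-P)F\Lambda'$. Since $\|(I-P)X\|_2=d_{r+1}(X)\le\|E\|_2$, both $\Delta$ and $(I-P)F\Lambda'$ have spectral norm at most $2\|E\|_2$. In particular,
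$$
\|(I-P)F\|_2\le2\|E\|_2/d_r(\Lambda)\lesssim\sqrt n\,(n^{-1/2}+p^{-1/2}).
$$
The rows of $\Lambda$ are bounded and $\operatorname{rank}\Delta\le2r$, so
$$
\max_j\|\Delta_j\|_2\lesssim\sqrt n\,c_{np},\qquad\|\Delta\|_F\lesssim\sqrt n+\sqrt p,\qquad\|\Delta\|_{\max}\lesssim1.\tag{B.6}
$$

**Part 3 (Noise parameter).** The residuals are $e_{ij}-\Delta_{ij}$. As $\Delta$ has bounded entries,
$$
|(e_{ij}-\Delta_{ij})^\ell-e_{ij}^\ell|\lesssim|\Delta_{ij}|(1+|e_{ij}|^m)\qquad(1\le\ell\le m).
$$
Average over $i,j$ and apply the Cauchy–Schwarz inequality with (B.3) and (B.6). The first $m$ residual moments then differ from $\tau^0$ by $O(n^{-1/2}+p^{-1/2})=o(c_{np})$. Condition 4 gives $\|\hat\eta-\eta^0\|_{\max}\le Mc_{np}$.

**Part 4 (Knockoffs).** Condition on $H$. By Part 3 and (3), the i.i.d. entries of $\widetilde E$ are sub-Gaussian, uniformly in $H$, with mean $\mu=O(c_{np}^{1/2})$ and variance $\tilde\sigma^2=\sigma^2+O(c_{np}^{1/2})$. By (I1), (I2) and a union bound, with conditional probability $1-O(p^{-\nu})$,
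$$
\widetilde E_j'\widetilde E_l/n=\tilde\sigma^2\,1_{\{j=l\}}+\mu^2+O(u),\qquad w'\widetilde E_j/n=\mu\,w'\mathbf 1/n+O(u)=O(u)\tag{B.7}
$$
for all $j,l$ and all columns $w$ of $[F,E,\varepsilon]$. The last equality uses (B.1).

Let $D=\operatorname{diag}(0_{p\times p},(\tilde\sigma^2-\sigma^2)I_p)$ and $\bar Z=[C+E,C+\widetilde E]$. Since $C=F\Lambda'$ and $\mu^2\lesssim c_{np}$, the bounds (B.1) and (B.7) give
$$
\|\bar Z'\bar Z/n-U^0-D\|_{\max}\lesssim c_{np}.
$$
Now $Z=\bar Z+[0,\Delta]$, and the columns of $\bar Z$ have norm $O(\sqrt n)$. By (B.6) and the Cauchy–Schwarz inequality, $U$ differs entrywise from $\bar Z'\bar Z/n$ by $O(c_{np})$. This proves the decomposition.

Finally, the entries of $g$ are $X_j'\varepsilon/n$ and $(X_j'P\varepsilon+\widetilde E_j'\varepsilon)/n$. They are $O(u)$ by (B.1), (B.5) and (B.7). ∎

### B.2 Lemma 4 and its proof

**Lemma 4.** *Suppose that Conditions 1–4 hold and $(s\vee1)c_{np}\to0$. Then, uniformly on the event of Lemma 3,*
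$$
\|\delta\|_2\le4\sqrt s\,\lambda/\sigma^2,\qquad\|\delta\|_1\le16s\lambda/\sigma^2,\qquad\|v^*-v^0\|_{\max}=o(\lambda).
$$

*Proof.* The KKT conditions for (1) read $U\delta=g-\lambda z$. We have $\|g\|_{\max}\le\lambda/2$, and $z_j\delta_j=|\delta_j|$ for $j\in\{1,\dots,2p\}\setminus\mathcal S^0$. Multiplying by $\delta'$ gives
$$
\delta'U\delta+\frac\lambda2\|\delta\|_1\le2\lambda\sum_{j\in\mathcal S^0}|\delta_j|\le2\lambda\sqrt s\,\|\delta\|_2.\tag{B.8}
$$
In particular $\|\delta\|_1\le4\sqrt s\|\delta\|_2$. Since $U^0\succeq\sigma^2I$, Lemma 3 yields
$$
\delta'U\delta\ge\big(\sigma^2-\|D\|_2-16s\|R\|_{\max}\big)\|\delta\|_2^2\ge\frac{\sigma^2}2\|\delta\|_2^2.
$$
Together with (B.8), this proves the first two bounds. For the third, $v^*-v^0=g-D\delta-R\delta$, and so
$$
\|v^*-v^0\|_{\max}\le\|g\|_{\max}+\|D\|_2\|\delta\|_2+\|R\|_{\max}\|\delta\|_1\lesssim u+\big(\sqrt{sc_{np}}+sc_{np}\big)\lambda=o(\lambda).\qquad∎
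$$

## C An additional lemma and its proof

This section supports the remarks in Sections 2.2 and 4. It is not used in Sections A and B. Let $d=1$ if $\iota=0$, and $d=\lceil1/q\rceil$ if $\iota=1$.

**Lemma 5.** *Let the penalty in (5) be any number $\lambda\in(0,a_{np})$, and let $\mathcal A$ consist of $d$ null indices. Then $S_{\mathcal A}$ takes both values $\emptyset$ and $\mathcal A$ on $\mathbb I_{\mathcal A}$.*

*Proof.* Lemma 1 holds for any penalty and gives the value $\emptyset$ at the center of $\mathbb I_{\mathcal A}$. Let $(b,z)$ solve the KKT conditions there, so that $b_j=b_{j+p}$ for $j\in\mathcal A$. For each such $j$, let $\xi_j$ be the sign of $z_j$, with $\xi_j=1$ if $z_j=0$. Replace $b_j$ by $b_j+x\xi_j$ and $z_j$ by $\xi_j$, where $x>0$, and leave the knockoff coordinates unchanged.

The new pair $(\bar b,\bar z)$ solves the KKT conditions for $Q=U^0_{\mathcal A}$ and $w=U^0_{\mathcal A}\bar b+\lambda\bar z$. For small $x$ we have $\|w-v^0_{\mathcal A}\|_{\max}\le\lambda+O(x)\le a_{np}$. All $d$ statistics $W_j$ equal $x$, so (2) selects $\mathcal A$. ∎

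The growth assumption of Theorem 1 ensures that $d$ null indices exist for large $n\wedge p$. If the penalty is below $a_{np}$, Lemma 5 shows that Condition 6 then requires $k<d$. A nonempty selection has at least $d$ elements by (2), so (4) forces $\widehat{\mathcal S}=\emptyset$ and $\mathrm{FDR}=0$.

Omitting the factor $(2n)^{-1}$ from (1) amounts to using the penalty $C_0n^{-3/2}(\log p)/2$, which is eventually below $a_{np}$. Theorem 1 therefore holds under that scaling as well.
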